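\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{H^2(\D^2)}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calD}{\mathcal D}
\newcommand{\calI}{\mathcal I}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calL}{\mathcal L}
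\newcommand{\Ez}{\mathscr E_z}
\newcommand{\Ew}{\mathscr E_w}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\title[Yang's polynomiality question]
{Szeg\H{o} Functions, Fringe Operators, and Yang's Polynomiality Question
for Algebraic Bidisc Submodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2001 Yang attached invariants $\Sigma_0,\Sigma_1,\ldots$ to a submodule
of $H^2(\mathbb D^2)$ and asked when $\sum_k\Sigma_kt^k$ is a polynomial.
We answer this for every submodule generated by polynomials.  If an
irreducible common factor of the generators has zeros both in the bidisc and
in the exterior bidisc, then no $\Sigma_k$ vanishes.  Otherwise the submodule
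is a rational inner multiple of one of finite codimension, and polynomiality
is equivalent to finitely many explicit matrix identities.  Outside a
resonant case, these say that a finite zero set lies on one coordinate axis.
The proof identifies a perturbation determinant of the fringe operator of
$[f]$ with a two-variable Szeg\H{o} function of $|f|^2$, and shows that a
single vanishing invariant restricts the analytic continuation of this
function.  For arbitrary submodules we prove that polynomiality forces
superexponential decay of the eigenvalues of the core operator.
\end{abstract}

\maketitle

\section{Introduction}

A submodule of the Hardy space $\HH$ is a closed subspace invariant under
multiplication by $z$ and by $w$.  In one variable all non-zero submodules
are unitarily equivalent.  In two variables there are many equivalence
classes, and numerical invariants built from the two wandering spaces are a
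basic means of telling them apart; see \cite{Guo,Rudin,Yang1999,Yang2001}.

For a submodule $\calM\neq\{0\}$, let $P_z$ and $P_w$ be the orthogonal
projections of $L^2(\T^2)$ onto
\[
 \Ez=\calM\ominus z\calM,\qquad \Ew=\calM\ominus w\calM.
\]
The core operator is $C_{\calM}=P_z-wP_z\bar w$.  Given orthonormal bases
$(\phi_i)$ of $\Ez$ and $(\psi_j)$ of $\Ew$, Yang \cite{Yang2001} defined
\[
 \Sigma_k(\calM)=\sum_{i,j}|\langle w^k\phi_i,z^k\psi_j\rangle|^2,
 \qquad
 \calP_{\calM}(t)=\sum_{k\geq0}\Sigma_k(\calM)t^k.
\]
One calls $\calM$ Hilbert--Schmidt if $\Sigma_0$ and $\Sigma_1$ are finite.
This holds for every algebraic submodule, that is, for the closure $[\calI]$
of every ideal $\calI\subset\C[z,w]$ \cite{Yang1999,Yang2001}.  Yang proved
that $\calP_{\calM}$ is constant exactly when $\calM$ is unitarily equivalent
to $\HH$, and asked \cite[p.~537]{Yang2001}:
\begin{center}
\emph{When is $\calP_{\calM}(t)$ a polynomial?}
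\end{center}

Earlier work on the higher invariants concerns mainly graded principal
submodules.  Azari Key, Lu and Yang \cite{AKLY} found the wandering vectors
for a homogeneous generator.  Liu, Lu and Zu \cite{LLZBlock,LLZStrict} treated
$[z^k-w^k]$ and $[(z-w)^k]$.  Lu and Zu \cite{LuZu} expressed all the
invariants of a homogeneous principal submodule through orthogonal polynomials
on the unit circle (OPUC).  The closest result on the question itself is due
to Liu, Lu and Y.~Yang \cite{LLY}, who showed by an asymptotic calculation
that $\calP_{\calM}$ is not a polynomial for $\calM=[z^k-w^\ell]$,
$k\neq\ell$.

Our main theorem covers all ideals.  Let $\calI\neq0$ have greatest common
divisor $p$, and write $\calI=p\calJ$.  The ideal $\calJ$ has finite
codimension, so
\[
 \calQ=\HH\ominus[\calJ]
\]
has finite dimension $n$.  Let $S_z,S_w$ be the compressions of the coordinate
shifts to $\calQ$, and let $Z$ be the finite set of common zeros of $\calJ$ in
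$\D^2$.  Put $\E=\{\zeta\in\C:|\zeta|>1\}$.  We call $p$ \emph{one-sided} if
none of its irreducible factors has zeros both in $\D^2$ and in $\E^2$.  We
call $Z$ \emph{resonant} if each of its two coordinate projections contains
$0$ and also two distinct points whose quotient is a root of unity.

\begin{theorem}[Polynomiality for algebraic submodules]\label{thm:main}
With this notation the following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $p$ is not one-sided, then $\Sigma_k([\calI])>0$ for every $k\geq1$.
\item If $p$ is one-sided, then $\calP_{[\calI]}=\calP_{[\calJ]}$.  This series
is a polynomial if and only if
\begin{equation}\label{eq:matrix-test}
 (I-S_w^*S_w)\,S_w^kS_z^{*k}\,(I-S_z^*S_z)=0
 \qquad(n\leq k<n+n^2),
\end{equation}
and its degree is then at most $n$.
\item If $Z$ is not resonant, then \eqref{eq:matrix-test} holds if and only if
$Z\subset\{z=0\}$ or $Z\subset\{w=0\}$.
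\end{enumerate}
In particular, for a non-zero polynomial $p$, either $\calP_{[p]}=1$ or all
$\Sigma_k([p])$ with $k\geq1$ are positive, according as $p$ is one-sided or
not.
\end{theorem}

The hypothesis in (iii) cannot be dropped.  Example~\ref{ex:resonant} gives two
ideals with the same resonant zero set, only one of which satisfies
\eqref{eq:matrix-test}.

Most of the work lies in (i), since the wandering vectors of a general $[p]$
are not known explicitly.  We use a scalar function instead.  Multiplication by
$w$ on $\calM\cong H^2(\D;\Ez)$ has an operator-valued symbol $\Theta(s)$,
and $\Theta(0)=F$ is Yang's fringe operator.  In
Sections~\ref{sec:trace}--\ref{sec:szego} we prove that, for $\calM=[f]$ with
any non-zero $f\in\HH$,
\begin{equation}\label{eq:intro-det}
 \det\bigl((I-t\Theta(s))(I-tF)^{-1}\bigr)
 =\exp\left(-\int_{\T^2}\frac{s\bar z}{1-s\bar z}\,\frac{tw}{1-tw}
   \log|f|^2\dd m\right).
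\end{equation}
This is a two-variable analogue of the expression of the Szeg\H{o} function as
a perturbation determinant of a CMV matrix \cite[Section~4.2]{Simon}.  Its
proof applies OPUC to the slices $|f(z,\cdot)|^2$.  It also uses the
determinant identity \eqref{eq:LYZ} of Luo, Yang and Zu \cite{LYZ}, whose
homogeneous case is in \cite{LuZu}.

If one invariant vanishes, the left side of \eqref{eq:intro-det} cannot acquire
moving poles in $|s|<1$ when it is continued in $t$.  For a polynomial that is
not one-sided, the right side does acquire such poles, possibly after the
variables are interchanged.  This is shown in Section~\ref{sec:poles}.
Section~\ref{sec:finite} treats finite codimension and completes the proof.

For submodules that are not algebraic we do not obtain a classification.  We
prove in Section~\ref{sec:fringe} the necessary condition
\begin{equation}\label{eq:intro-decay}
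 \calP_{\calM}\text{ is a polynomial}
 \quad\Longrightarrow\quad
 \lim_{j\to\infty}s_j(C_{\calM})^{1/j}=0,
\end{equation}
where $s_j$ is the $j$th singular value.  Section~\ref{sec:examples} shows that
the last assertion of Theorem~\ref{thm:main} fails for bounded generators, and
Section~\ref{sec:problems} records what remains open.

Inner products are linear in the first argument, and $m$ is normalized
Lebesgue measure on $\T$ or $\T^2$.  A bounded function is identified with the
corresponding multiplication operator on $L^2(\T^2)$.  Operators between
subspaces of $L^2(\T^2)$ are extended by zero when they have to be compared.

\section{The fringe operator and a vanishing invariant}\label{sec:fringe}

As in \cite{LuZu}, we write $\Sigma_k(\calM)=\|B_k\|_{\HS}^2$, where
\[
 B_k=B_k(\calM)=P_w\bar z^kw^k|_{\Ez}:\Ez\longrightarrow\Ew.
\]
Interchanging the variables replaces $B_k$ by $B_k^*$.  Put
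\[
 F=P_zw|_{\Ez},\qquad \Gamma=P_z|_{\Ew}=B_0^*,\qquad
 X=B_1,\qquad G=P_w\bar z|_{\Ew}.
\]
The two decompositions $\calM\ominus zw\calM=w\Ez\oplus\Ew=\Ez\oplus z\Ew$ give
\begin{equation}\label{eq:colligation}
 w\phi=F\phi+zX\phi,\qquad \psi=\Gamma\psi+zG\psi
 \qquad(\phi\in\Ez,\ \psi\in\Ew).
\end{equation}
They also show that
$\left(\begin{smallmatrix}F&\Gamma\\X&G\end{smallmatrix}\right)$ is unitary.
This is the unitary of Berger, Coburn and Lebow \cite{BCL}.  In particular,
\begin{equation}\label{eq:unitarity}
 FF^*+\Gamma\Gamma^*=I,\qquad FX^*+\Gamma G^*=0.
\end{equation}
The operator $X$, extended by zero, is the cross-commutator of the two shifts
restricted to $\calM$.  Since $C_{\calM}$ is the difference of the projections
onto $\Ez$ and $w\Ez$, its square is unitarily equivalent to
$\Gamma\Gamma^*\oplus XX^*\oplus0$.  Thus $C_{\calM}$ is compact exactly when
$X$ and $\Gamma$ are.  In that case $F$ and $G$ are unitary modulo compact
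operators, hence Fredholm.

\begin{lemma}[Leading term]\label{lem:leading}
If $C_{\calM}$ is compact and $k\geq1$, then there are compact operators $K_j$
on $\Ew$ such that
\[
 B_k=G^{k-1}XF^{k-1}+\sum_{j=0}^{k-2}K_jXF^j.
\]
\end{lemma}

\begin{proof}
Iteration of \eqref{eq:colligation} gives
\[
 w^k\phi=F^k\phi+\sum_{j=0}^{k-1}zw^{k-1-j}XF^j\phi,
 \qquad
 \psi=z^{k-1}G^{k-1}\psi+\sum_{i=0}^{k-2}z^i\Gamma G^i\psi.
\]
Because $\bar z^a\Ez\perp\calM$ for $a\geq1$, the first identity yields
$B_k=\sum_{j=0}^{k-1}K_jXF^j$ with $K_j=P_w\bar z^{k-1}w^{k-1-j}|_{\Ew}$.
By the second identity,
\[
 K_j=P_ww^{k-1-j}G^{k-1}
     +\sum_{i=0}^{k-2}P_w\bar z^{k-1-i}w^{k-1-j}\Gamma G^i.
\]
For $j=k-1$ the sum vanishes and $K_j=G^{k-1}$.  For $j<k-1$ the first term
vanishes, and the sum is compact because $\Gamma$ is.
\end{proof}

We write $T\equiv T'$ when $T-T'$ has finite rank.

\begin{proposition}[Power-compact intertwining]\label{prop:intertwining}
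Suppose that $C_{\calM}$ is compact and that $B_k$ has finite rank for some
$k\geq1$.  Let $\mathcal K$ be the direct sum of $k$ copies of $\Ew$, let
$\pi:\mathcal K\to\Ew$ be the first coordinate map, and put
\[
 J\phi=(X\phi,XF\phi,\ldots,XF^{k-1}\phi),\qquad \widetilde J=FJ^*.
\]
There are bounded operators $A,\widetilde A$ on $\mathcal K$ with compact
$k$th powers, and a bounded operator $\Lambda:\Ew\to\mathcal K$, such that
\begin{equation}\label{eq:intertwining}
 X=\pi J,\qquad JF\equiv AJ,\qquad
 \Gamma\equiv\widetilde J\Lambda,\qquad
 \widetilde J\equiv F\widetilde J\widetilde A.
\end{equation}
\end{proposition}

\begin{proof}
The Fredholm operator $G^{k-1}$ is invertible modulo finite rank.  Hence
Lemma~\ref{lem:leading} gives compact operators $K_j'$ with
$XF^{k-1}\equiv\sum_{j=0}^{k-2}K_j'XF^j$.  Define
\[
 A(y_0,\ldots,y_{k-1})
 =\Bigl(y_1,\ldots,y_{k-1},\sum_{j=0}^{k-2}K_j'y_{j+1}\Bigr).
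\]
Then $JF\equiv AJ$.  Moreover, $A$ is a compact perturbation of an operator
whose $k$th power is zero, so $A^k$ is compact.

Choose $G'$ with $G^*G'\equiv I$, and put $\Lambda=-\pi^*G'$.  By
\eqref{eq:unitarity}, $\Gamma\equiv-FX^*G'=\widetilde J\Lambda$.  Consequently,
\[
 J^*=FF^*J^*+\Gamma\Gamma^*J^*\equiv\widetilde J\widetilde A,
 \qquad \widetilde A:=A^*+\Lambda\Gamma^*J^*.
\]
Multiplying by $F$ gives the last relation in \eqref{eq:intertwining}.  Since
$\widetilde A-A^*$ is compact, so is $\widetilde A^k$.
\end{proof}

\begin{theorem}[Superexponential decay]\label{thm:decay}
If $C_{\calM}$ is compact and $B_k$ has finite rank for some $k\geq1$, then
$s_j(C_{\calM})^{1/j}\to0$.  In particular, \eqref{eq:intro-decay} holds for
every non-zero submodule.
\end{theorem}

\begin{proof}
Choose $F'$ with $FF'\equiv I$.  Then $J-AJF'$ has rank at most some
$\rho\geq1$.  By iteration, $J-A^jJ(F')^j$ has rank at most $j\rho$.

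Fix $\eps>0$.  Since $A^k$ is compact, the Riesz projection of $A$ for
$\{|\lambda|\geq\eps\}$ has finite rank $r$.  The remaining part of $A$ has
spectral radius less than $\eps$, so $s_{r+1}(A^j)\leq c_\eps\eps^j$.  Hence
\[
 s_{r+j\rho+1}(J)\leq c_\eps\|J\|\,(\eps\|F'\|)^j.
\]
As $\eps$ is arbitrary, $s_j(J)^{1/j}\to0$.  By \eqref{eq:intertwining} the
same holds for $X$ and $\Gamma$, and therefore for $C_{\calM}$.  Finally, if
$\calP_{\calM}$ is a polynomial, then $X$ and $\Gamma$ are Hilbert--Schmidt and
some $B_k$ is zero.
\end{proof}

\section{Slice OPUC and a trace formula}\label{sec:trace}

Let $0\neq f\in\HH$, $\calM=[f]$ and $W=|f|^2$.  Then
$\log W\in L^1(\T^2)$ \cite{Rudin}.  We need three known results.

First, Luo, Yang and Zu \cite[Theorem~C]{LYZ} proved that $\calM$ is
Hilbert--Schmidt, that $\delta=\dist(f,z\calM+w\calM)^2$ is positive, and that
\begin{equation}\label{eq:LYZ}
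 \det(I-X^*X)=\frac1\delta\exp\int_{\T^2}\log W\dd m.
\end{equation}

Second, we use Szeg\H{o}'s theorem \cite[Chapter~2]{Simon}.  Let $V\geq0$ on
$\T$, with $V$ and $\log V$ integrable.  Let $\varphi_j$ be the orthonormal
polynomials of $V\dd m$, with leading coefficients $\kappa_j>0$, reversed
polynomials $\varphi_j^*$ and Verblunsky coefficients $\alpha_j$.  Then
\begin{equation}\label{eq:szego}
 \kappa_j^{-2}=\prod_{i<j}(1-|\alpha_i|^2)\int_\T V\dd m
 \ \searrow\ \exp\int_\T\log V\dd m,
\end{equation}
and, locally uniformly in $\D$,
\begin{equation}\label{eq:szego-asymptotics}
 \kappa_j^{-1}\varphi_j^*(\zeta)\longrightarrow
 \exp\Bigl(-\sum_{i\geq1}\zeta^i\int_\T\bar w^i\log V(w)\dd m(w)\Bigr).
\end{equation}

Third, we use the matrix form of \eqref{eq:szego}, due to Wiener and Masani
\cite{WienerMasani}.  If a stationary sequence of finite tuples of vectors has
matrix spectral density $T$ with $\log\det T\in L^1(\T)$, then the Gram matrix
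of its one-step prediction errors has determinant $\exp\int\log\det T\dd m$.

\begin{lemma}[First moment of a slice]\label{lem:slice}
For $V$ as above, put
$\tau_n=\sum_{j=0}^n\int_\T w|\varphi_j(w)|^2V(w)\dd m(w)$.  Then
\[
 \tau_n\longrightarrow\int_\T w\log V\dd m,
 \qquad
 |\tau_n|\leq1+\log\int_\T V\dd m-\int_\T\log V\dd m.
\]
\end{lemma}

\begin{proof}
Set $\alpha_{-1}=-1$.  We have the Szeg\H{o} recursion
\[
 w\varphi_j=(1-|\alpha_j|^2)^{1/2}\varphi_{j+1}
 +\overline{\alpha_j}\varphi_j^*
\]
and the overlap identity $\langle\varphi_j^*,\varphi_j\rangle=-\alpha_{j-1}$;
see \cite[Section~1.5]{Simon} or \cite[Lemma~2.2]{LuZu}.  Thus
$\tau_n=-\sum_{j=0}^n\overline{\alpha_j}\alpha_{j-1}$.  Therefore
$|\tau_n|\leq1+\sum_{j\geq0}|\alpha_j|^2$, and the bound follows from
\eqref{eq:szego} and $x\leq-\log(1-x)$.

The monic polynomials $\Phi_j=\varphi_j/\kappa_j$ satisfy
$\Phi_{j+1}^*=\Phi_j^*-\alpha_jw\Phi_j$ and
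$\Phi_j(0)=-\overline{\alpha_{j-1}}$.  Hence
$(\Phi_{n+1}^*)'(0)=-\overline{\tau_n}$, and the limit follows from
\eqref{eq:szego-asymptotics}.
\end{proof}

We exhaust $\calM$ by the strips
\[
 \calM_n=\overline{\Span}\{z^iw^jf:i\geq0,\ 0\leq j\leq n\},
 \qquad \calM_{-1}=\{0\}.
\]
Let $P_n$ and $Q_n$ be the projections onto
$\mathscr A_n=\calM_n\ominus z\calM_n$ and
$\mathscr B_n=\calM_n\ominus w\calM_{n-1}$, and put
\[
 \Gamma_n=P_nQ_n,\qquad X_n=Q_n\bar zwP_{n-1},\qquad
 F_n=P_nw|_{\mathscr A_{n-1}}.
\]
The spaces $\calM_n$ increase to $\calM$, so $P_n\to P_z$ and $Q_n\to P_w$
strongly.  Thus $\Gamma_n\to\Gamma$, $X_n\to X$ and $X_n^*\to X^*$ strongly.
Since $w\mathscr A_{n-1}$ lies in
$\calM_n\ominus zw\calM_{n-1}=\mathscr A_n\oplus z\mathscr B_n$, we have
\begin{equation}\label{eq:strip}
 w\phi=F_n\phi+zX_n\phi,\qquad
 \|\phi\|^2=\|F_n\phi\|^2+\|X_n\phi\|^2
 \qquad(\phi\in\mathscr A_{n-1}).
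\end{equation}

\begin{lemma}[Convergence of the strips]\label{lem:strips}
One has $\dim\mathscr A_n=n+1$, $\|X_n-X\|_{\HS}\to0$ and
$\sup_n\|\Gamma_n\|_{\HS}<\infty$.
\end{lemma}

\begin{proof}
We compare Gram determinants, as in \cite[Lemma~4.1]{LYZ}.  For almost every
$z$, the weight $V=W(z,\cdot)$ satisfies the hypotheses of \eqref{eq:szego}.
Denote its leading coefficients by $\kappa_j(z)$.  The function
$\log\kappa_j^{-2}$ lies between $\int\log W(z,\cdot)\dd m$ and
$\int W(z,\cdot)\dd m$, so it is integrable in $z$.

The stationary sequence of tuples $(z^if,z^iwf,\ldots,z^iw^nf)$,
$i\in\mathbb Z$, has as its spectral density the Gram matrix of
$1,w,\ldots,w^n$ for the weight $W(z,\cdot)$.  This matrix has determinant
$\prod_{j\leq n}\kappa_j(z)^{-2}$.  By the Wiener--Masani theorem, the Gram
determinant of $P_nf,P_n(wf),\ldots,P_n(w^nf)$ is
\[
 g_n=\exp\sum_{j=0}^n\int_\T\log\kappa_j^{-2}\dd m>0.
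\]
These vectors span $\mathscr A_n$, so they form a basis of it.  By
\eqref{eq:szego} and monotone convergence,
$g_n/g_{n-1}\to\exp\int\log W\dd m$.

The squared distance from $P_nf$ to the span of the other basis vectors is
\[
 \delta_n=\dist(f,z\calM_n+w\calM_{n-1})^2,
\]
and $\delta_n\to\delta$.  Those other vectors therefore have Gram determinant
$g_n/\delta_n$.  Also $F_nP_{n-1}(w^jf)=P_n(w^{j+1}f)$ for $0\leq j<n$.  By
\eqref{eq:strip} and \eqref{eq:LYZ},
\[
 \det(I-X_n^*X_n)=\det(F_n^*F_n)=\frac{g_n}{\delta_ng_{n-1}}
 \longrightarrow\det(I-X^*X)>0.
\]
Now
\[
 -\log\det(I-X_n^*X_n)=\|X_n\|_{\HS}^2+\sum_{j\geq2}\frac1j\tr(X_n^*X_n)^j.
\]
By strong convergence and Fatou's lemma, each of the two terms on the right has
lower limit at least the corresponding term for $X$.  Their sum converges to
the finite sum for $X$.  Hence $\|X_n\|_{\HS}\to\|X\|_{\HS}$.  Together with
strong convergence, this gives convergence in Hilbert--Schmidt norm.

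Finally, $w\calM_{n-1}=w\mathscr A_{n-1}\oplus zw\calM_{n-1}$, and $P_n$
annihilates the second summand.  Thus
\[
 \|\Gamma_n\|_{\HS}^2=n+1-\|F_n\|_{\HS}^2=1+\|X_n\|_{\HS}^2,
\]
which is bounded.
\end{proof}

\begin{theorem}[Trace formula]\label{thm:trace}
For $\calM=[f]$, the operator $P_z\bar zwP_z=\Gamma X$ is trace class, and
\[
 \tr(P_z\bar zwP_z)=\int_{\T^2}\bar zw\log|f|^2\dd m.
\]
\end{theorem}

\begin{proof}
The factorization follows from \eqref{eq:colligation}.  Likewise,
\eqref{eq:strip} and $\bar z\mathscr A_{n+1}\perp\calM_{n+1}$ give
$P_n\bar zwP_n=P_nX_{n+1}$.  The range of $X_{n+1}$ is orthogonal to
$w\calM_{n-1}$, so $P_nX_{n+1}=\Gamma_nX_{n+1}$.  By Lemma~\ref{lem:strips},
$\Gamma_n\to\Gamma$ weakly and $X_{n+1}\to X$ in norm in the Hilbert space of
Hilbert--Schmidt operators.  Therefore
\[
 \tr(\Gamma X)=\lim_{n\to\infty}\tr(P_n\bar zwP_n).
\]

Let $e_0,\ldots,e_n$ be an orthonormal basis of $\mathscr A_n$.  The functions
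$z^ie_j$, $i\in\mathbb Z$, are orthonormal.  Hence, for almost every $z$, the
slices $e_j(z,\cdot)$ are orthonormal in $L^2(\T)$.  They lie in the
$(n+1)$-dimensional space $f(z,\cdot)\Span\{1,\ldots,w^n\}$, because this
property passes to limits in $L^2(\T^2)$.  They are thus an orthonormal basis
of that space, as are the functions $f(z,\cdot)\varphi_j$ formed with
$V=W(z,\cdot)$.  It follows that
\[
 \tr(P_n\bar zwP_n)=\sum_{j=0}^n\int_{\T^2}\bar zw|e_j|^2\dd m
 =\int_\T\bar z\,\tau_n(z)\dd m(z),
\]
where $\tau_n(z)$ is the quantity of Lemma~\ref{lem:slice} for this weight.
The bound in that lemma is integrable in $z$, and dominated convergence
finishes the proof.
\end{proof}

\section{A two-variable Szeg\H{o} function and its continuation}
\label{sec:szego}

Let $\calM$ be Hilbert--Schmidt, and identify
$\calM=\bigoplus_{i\geq0}z^i\Ez$ with $H^2(\D;\Ez)$.  By
\eqref{eq:colligation}, multiplication by $w$ becomes multiplication by
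\[
 \Theta(s)=F+s\Gamma(I-sG)^{-1}X,\qquad s\in\D.
\]
In particular, $\|\Theta(s)\|\leq1$, and $\Theta(s)-F$ is holomorphic with
values in the trace class.  For $s,t\in\D$ put $R(t)=(I-tF)^{-1}$ and
\begin{equation}\label{eq:D-def}
 \calD(s,t)=\det\bigl((I-t\Theta(s))R(t)\bigr)
 =\det\bigl(I-st(I-sG)^{-1}XR(t)\Gamma\bigr).
\end{equation}
This function is holomorphic and zero-free on $\D^2$, and it equals $1$ when
$st=0$.

\begin{theorem}[Determinant formula]\label{thm:det}
If $\calM=[f]$ with $0\neq f\in\HH$, then
\[
 \log\calD(s,t)=-\int_{\T^2}\frac{s\bar z}{1-s\bar z}\,\frac{tw}{1-tw}
   \log|f|^2\dd m\qquad(s,t\in\D).
\]
\end{theorem}

\begin{proof}
For $a\in\D$ let
\[
 b_a(\zeta)=\frac{\zeta-a}{1-\bar a\zeta},\qquad
 k_a(\zeta)=\frac{(1-|a|^2)^{1/2}}{1-\bar a\zeta}.
\]
On $\T$ one has
\begin{equation}\label{eq:mobius-kernel}
 \overline{b_a(\zeta)}\,|k_a(\zeta)|^2
 =(1-|a|^2)\frac{\bar\zeta}{(1-a\bar\zeta)^2}.
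\end{equation}
Fix $s,t\in\D$, and put $c=(1-|s|^2)(1-|t|^2)$.  Let $T$ be the compression of
multiplication by $\overline{b_s(z)}\,b_{\bar t}(w)$ to
$\calM\ominus b_s(z)\calM=k_s(z)\Ez$.  We compute $\tr T$ in two ways.

On $H^2(\D;\Ez)$, multiplication by $b_{\bar t}(w)$ has the symbol
$b_{\bar t}(\Theta(\cdot))$.  By \eqref{eq:mobius-kernel} and Cauchy's formula,
$T$ is unitarily equivalent to $1-|s|^2$ times the derivative of this symbol at
$s$, that is, to
\[
 c\,(I-t\Theta(s))^{-1}\Theta'(s)(I-t\Theta(s))^{-1}.
\]
Since
$\partial_s\log\calD=-t\tr\bigl((I-t\Theta(s))^{-1}\Theta'(s)\bigr)$, we obtain
\[
 \tr T=-c\,\partial_t\partial_s\log\calD(s,t).
\]

Next, $Ug=k_s(z)k_{\bar t}(w)\,g(b_s(z),b_{\bar t}(w))$ defines a unitary of
$L^2(\T^2)$ mapping $\HH$ onto itself.  It carries multiplication by $z$ and $w$
to multiplication by $b_s(z)$ and $b_{\bar t}(w)$.  Both pairs generate the
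bidisc algebra, so $U[g]=[f]$ for $g=U^{-1}f$.  Theorem~\ref{thm:trace},
applied to $[g]$, and a change of variables give
\[
 \tr T=\int_{\T^2}\overline{b_s(z)}\,b_{\bar t}(w)\,|k_s(z)k_{\bar t}(w)|^2
 \log\frac{|f|^2}{|k_s(z)k_{\bar t}(w)|^2}\dd m.
\]
The function in \eqref{eq:mobius-kernel} has mean zero, so the denominator
inside the logarithm contributes nothing.  Comparing the two expressions,
\[
 \partial_t\partial_s\log\calD(s,t)
 =-\int_{\T^2}\frac{\bar z}{(1-s\bar z)^2}\,\frac{w}{(1-tw)^2}\log|f|^2\dd m.
\]
Both sides of the asserted formula vanish when $st=0$, so they are equal.
\end{proof}

\begin{remark}
For $f=z-rw$ with $0<r\leq1$, the theorem gives $\calD(s,t)=(1-rst)^{-1}$.  The
pole $s=1/(rt)$ enters $\D$ when $|t|$ is large.  The next proposition excludes
this behaviour when an invariant vanishes.  In one variable, the related link
between fast decay of Verblunsky coefficients and continuation of the
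reciprocal Szeg\H{o} function is the theorem of Nevai and Totik
\cite{NevaiTotik}.
\end{remark}

\begin{proposition}[Absence of moving poles]\label{prop:no-poles}
Let $\calM$ be Hilbert--Schmidt, and suppose that $B_k$ has finite rank for some
$k\geq1$.  Then there is a domain $\Omega$, obtained from $\C\setminus\{0\}$ by
removing a relatively closed discrete set, with the following property.

Suppose that, for some $\eps>0$, the function $\calD$ continues holomorphically
in $(s,t)$, with $|s|<\eps$, as $t$ runs along a path in $\Omega$ from a point
of $\D$ to a point $t_1$.  Then there are $t$ arbitrarily close to $t_1$ for
which the continued function of $s$ extends holomorphically to all of $\D$.
\end{proposition}

\begin{proof}
Write \eqref{eq:intertwining} as
\[
 JF=AJ+Y_1,\qquad \Gamma=\widetilde J\Lambda+Y_2,\qquad
 \widetilde J=F\widetilde J\widetilde A+Y_3,
\]
with $Y_1,Y_2,Y_3$ of finite rank.  Let $\Omega$ be the set of $t\neq0$ for
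which $I-tA$ and $\widetilde A-t$ are invertible.  It has the stated form,
because $A^k$ and $\widetilde A^k$ are compact.  For $t\in\D\cap\Omega$, the
first and third relations give
\begin{align*}
 JR(t)&=(I-tA)^{-1}\bigl(J+tY_1R(t)\bigr),\\
 R(t)\widetilde J&=\bigl(\widetilde J\widetilde A-tR(t)Y_3\bigr)
                   (\widetilde A-t)^{-1}.
\end{align*}
Therefore
\begin{multline*}
 XR(t)\Gamma=\pi(I-tA)^{-1}\Bigl[J\Gamma+tY_1R(t)Y_2\\
 +t\bigl(Y_1\widetilde J\widetilde A-tY_1R(t)Y_3\bigr)
   (\widetilde A-t)^{-1}\Lambda\Bigr].
\end{multline*}
Here $J\Gamma$ is trace class.  The resolvent $R(t)$ occurs only in
$Y_1R(t)Y_2$ and $Y_1R(t)Y_3$.  Each of these is a finite combination of fixed
rank-one operators with scalar coefficients depending on $t$.  Hence
\[
 XR(t)\Gamma=\Psi_0(t)+\sum_{i=1}^Nv_i(t)\Psi_i(t)\qquad(t\in\D\cap\Omega).
\]
In this formula the $v_i$ are scalar functions on $\D$, all the $\Psi_i$ are
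holomorphic on $\Omega$ with values in the trace class, and $\Psi_i(t)$ has
rank at most one for $i\geq1$.

Insert this in \eqref{eq:D-def}, and replace the $v_i(t)$ by independent
variables $x_i$.  The resulting determinant is affine in each $x_i$.  It is
thus a polynomial in $x$, with finitely many coefficients $h_j(s,t)$
holomorphic on $\D\times\Omega$.  We conclude that
\[
 \calD(\cdot,t)\in\Span_j h_j(\cdot,t)\qquad(t\in\D\cap\Omega).
\]

Let $r$ be the largest dimension of this span for $t\in\Omega$.  After
relabelling, $h_1(\cdot,t),\ldots,h_r(\cdot,t)$ are independent for one value of
$t$.  They are then a basis of the span for all $t$ outside a discrete subset
of $\Omega$.  So the Wronskian of $h_1,\ldots,h_r,\calD$ with respect to $s$
vanishes on $\D\times(\D\cap\Omega)$.  This identity persists along the path.
Holomorphic functions with vanishing Wronskian are linearly dependent.  Hence,
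for $t$ near $t_1$ and outside the discrete subset, the continued function is a
linear combination of $h_1(\cdot,t),\ldots,h_r(\cdot,t)$.  These are holomorphic
on $\D$.
\end{proof}

\section{Polynomial generators and moving poles}\label{sec:poles}

Let $p$ be a polynomial of degree $d\geq1$ in $z$.  There is a finite set
$\Xi\subset\C$ such that, near every point outside $\Xi$,
\[
 p(z,w)=c(w)\prod_{i=1}^d(z-z_i(w)),
\]
where $c(w)\neq0$ and any two of the holomorphic branches $z_i$ are either
identical or nowhere equal.  Call $w_0\in\T\setminus\Xi$ \emph{regular} if, for
each $i$, either $|z_i(w_0)|\neq1$ or $|z_i|=1$ on an arc of $\T$ about $w_0$.
By real analyticity, the other points of $\T\setminus\Xi$ can accumulate only
at $\Xi$.  Together with $\Xi$ they form a closed countable set, whose elements
we call the \emph{exceptional} values of $w$.

\begin{lemma}[Exterior branches]\label{lem:branches}
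Suppose that $B_k([p])$ has finite rank for some $k\geq1$.  Let $w_0\in\T$ be
regular, and let $|z_1(w_0)|\geq1$.  Then $|z_1|\geq1$ at the end of every
continuation along a path which starts at $w_0$ and afterwards stays in
$\D\setminus\Xi$.
\end{lemma}

\begin{proof}
For $w\in\T\setminus\Xi$, put $\eta_i(w)=1/z_i(w)$ if $|z_i(w)|\geq1$, and
$\eta_i(w)=\overline{z_i(w)}$ otherwise.  As functions of $z\in\T$,
$\log|z-z_i|^2$ and $\log|1-\eta_iz|^2$ differ by a constant.  Hence, for
$s\in\D$,
\[
 \ell(s,w):=\int_\T\frac{s\bar z}{1-s\bar z}\log|p(z,w)|^2\dd m(z)
 =\sum_{i=1}^d\log(1-s\eta_i(w)).
\]
Since $|\eta_i|\leq1$, the Cauchy integral
\[
 H(s,\xi)=\frac1{2\pi i}\int_\T\frac{\ell(s,w)}{w-\xi}\dd w
\]
is holomorphic for $s\in\D$ and $|\xi|\neq1$.  Theorem~\ref{thm:det} says that
\[
 \calD(s,1/\xi)=e^{H(s,\xi)}\qquad(|\xi|>1).
\]

Because $w_0$ is regular, each $\eta_i$ extends holomorphically to a small disc
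$O$ about $w_0$, either as $1/z_i(\xi)$ or as $\overline{z_i(1/\bar\xi)}$.  For
$i=1$ the first form applies.  If $s$ is small, then $\ell(s,\cdot)$ extends to
$O$ as well.  Pushing the arc $\T\cap O$ into $\D$, we see that
$\calD(s,1/\xi)$ continues to $O$.  By the residue theorem, the continuation on
$O\cap\D$ equals
\begin{equation}\label{eq:continued}
 \frac{e^{H(s,\xi)}}{\prod_{i=1}^d(1-s\eta_i(\xi))}.
\end{equation}

Suppose that some path as in the statement ends at a point $\xi_1$ with
$|z_1(\xi_1)|<1$.  Prolong it backwards, inside $O$, to a point with $|\xi|>1$.
The $\eta_i$ are branches of algebraic functions, so they continue
holomorphically along every path that avoids a certain finite set.  After a
small deformation of the path and its endpoints, we may assume that it avoids
this set and the origin, and that $1/\xi$ stays in the domain $\Omega$ of
Proposition~\ref{prop:no-poles}.  The deformed path runs first in $O$ and then
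in $\D$, and we still have $|z_1(\xi_1)|<1$.

For sufficiently small $s$, formula \eqref{eq:continued} continues $\calD$
along the whole path.  For every $\xi$ near $\xi_1$, its numerator is
holomorphic and zero-free in $s\in\D$, while its denominator vanishes at
$s=z_1(\xi)\in\D$.  This contradicts Proposition~\ref{prop:no-poles}.
\end{proof}

The implication from (ii) to (iii) in the next theorem is essentially known;
compare Guo's classification of algebraic submodules up to unitary equivalence
\cite{Guo}.  The new part is that (i) implies (ii).

\begin{theorem}[Rigidity from a single invariant]\label{thm:rigidity}
Let $\calI=p\calJ$ be a non-zero ideal with greatest common divisor $p$.  The
following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $B_k([\calI])$ has finite rank for some $k\geq1$.
\item The polynomial $p$ is one-sided.
\item $[\calI]=\theta[\calJ]$ for a rational inner function $\theta$.
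\end{enumerate}
\end{theorem}

\begin{proof}
If one submodule has finite codimension in another, their projections differ by
an operator of finite rank.  The same is then true of their operators $P_z$,
$P_w$ and $B_k$.  This applies to $[\calJ]\subset\HH$ and to
$[\calI]\subset[p]$.  Since $B_k(\HH)=0$ for $k\geq1$, and multiplication by an
inner function preserves $B_k$ up to unitary equivalence, (iii) implies (i).

Assume (i).  Then $B_k([p])$ has finite rank, and so does its adjoint.  Thus
Lemma~\ref{lem:branches} is available both as stated and with the variables
interchanged.  Let $q$ be an irreducible factor of $p$ with a zero in $\D^2$.
We must show that $q$ has no zero in $\E^2$.  This is clear if $q$ depends on
one variable only, so assume that it depends on both.

Remove from the curve $\{q=0\}$ all points at which $z$ or $w$ takes an
exceptional value for $p$.  The removed set is closed and countable.  Since $q$
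is irreducible, what remains is a connected Riemann surface $V$.  It is dense in
the curve, and both $z$ and $w$ are local coordinates on it.  Let $\mathcal U$
be the union of those components of $V\cap\{|z|<1\}$ and of $V\cap\{|w|<1\}$
which meet $\D^2$.  Then $\mathcal U$ is open and non-empty.

We claim that $\mathcal U$ is closed in $V$.  Let $x=(z_0,w_0)\in V$ lie in its
closure.  Because $w$ is a local coordinate, some neighbourhood of $x$ meets at
most one component of $V\cap\{|w|<1\}$.  The same holds for $z$.  Hence $x$ lies
in the closure of one of the components forming $\mathcal U$.  By symmetry, we
may take this to be a component $V_0$ of $V\cap\{|w|<1\}$.

If $|w_0|<1$, then $x\in V_0$.  Otherwise $w_0$ is a regular point of $\T$, and
$x$ is joined through $V_0$ to a point of $\D^2$.  Lemma~\ref{lem:branches} then
forces $|z_0|<1$.  The component of $V\cap\{|z|<1\}$ containing $x$ also
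contains the points of $V_0$ near $x$, and these lie in $\D^2$.  In both cases
$x\in\mathcal U$, which proves the claim.

Thus $\mathcal U=V$, and $V$ does not meet $\E^2$.  By density, $q$ has no zero
in the open set $\E^2$.  This proves (ii).

Assume (ii), and write $p=p_1p_2$, with $p_1$ zero-free in $\D^2$ and $p_2$
zero-free in $\E^2$.  If $p_2$ has bidegree $(a,b)$, put
$\widetilde p_2=z^aw^b\,\overline{p_2(1/\bar z,1/\bar w)}$.  The zeros of
$\widetilde p_2$ in $\D^2$ lie on the axes.  They are finite in number, since
neither $z$ nor $w$ divides $\widetilde p_2$.  A polynomial in two variables has
no isolated zeros, so $\widetilde p_2$ is zero-free in $\D^2$.  Hence
$\theta=p_2/\widetilde p_2$ is inner \cite[Section~5.2]{Rudin}, and
$p=\theta u$ with $u=p_1\widetilde p_2$.

A polynomial without zeros in $\D^2$ is cyclic in $\HH$, by a theorem of
Neuwirth, Ginsberg and Newman \cite{NGN}.  Choose polynomials $u_j$ with
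$uu_j\to1$.  Then $uu_jg\to g$ for every $g\in\calJ$, so $[u\calJ]=[\calJ]$.
Therefore $[\calI]=\theta[\calJ]$.
\end{proof}

\section{Submodules of finite codimension}\label{sec:finite}

Let $\calN$ be a submodule of codimension $n<\infty$, with zero set
$Z\subset\D^2$.  Let $S_z,S_w$ be the compressions of the shifts $M_z,M_w$ of
$\HH$ to $\calQ=\HH\ominus\calN$, and put
\[
 \Delta_z=I-S_z^*S_z,\qquad \Delta_w=I-S_w^*S_w.
\]
The joint eigenvectors of $S_z^*$ and $S_w^*$ are the multiples of the
reproducing kernels of $\HH$ at the points of $Z$.  Hence the spectra of $S_z$
and $S_w$ are the two coordinate projections of $Z$.  If $S_wh=bh$, then
$\langle\Delta_wh,h\rangle=(1-|b|^2)\|h\|^2$.  Thus
\begin{equation}\label{eq:injective}
 \Delta_w\text{ is injective on each eigenspace of }S_w,
\end{equation}
and likewise for $z$.

Let $\Pi_z$ and $\Pi_w$ be the Riesz projections of $S_z$ and $S_w$ for their
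non-zero spectra.  The map $\calL(Y)=S_wYS_z^*$ is invertible on the space of
operators satisfying $Y=\Pi_wY\Pi_z^*$.  Put
\[
 Y_0=\Pi_w\Pi_z^*,\qquad \mathcal C=\Span\{\calL^kY_0:k\in\mathbb Z\}.
\]

\begin{proposition}[A finite criterion]\label{prop:finite}
The series $\calP_{\calN}$ is a polynomial if and only if
\eqref{eq:matrix-test} holds, and if and only if
\begin{equation}\label{eq:cyclic-test}
 \Delta_wY\Delta_z=0\qquad\text{for all }Y\in\mathcal C.
\end{equation}
In that case its degree is at most $n$.
\end{proposition}

\begin{proof}
We use the off-diagonal blocks $D_z=P_{\calN}M_z|_{\calQ}$ and
$D_w=P_{\calN}M_w|_{\calQ}$, as in \cite[Lemma~6.1]{LuZu}.  They map into $\Ez$
and $\Ew$, and satisfy $D_z^*D_z=\Delta_z$ and $D_w^*D_w=\Delta_w$.  For
$\phi\in\Ez$ and $\psi\in\Ew$, we have $M_z^*\phi=D_z^*\phi$ and
$M_w^*\psi=D_w^*\psi$.  Since $M_z^*$ commutes with $M_w$,
\[
 \langle w^{k+1}\phi,z^{k+1}\psi\rangle
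 =\langle S_z^{*k}D_z^*\phi,S_w^{*k}D_w^*\psi\rangle.
\]
Thus $B_{k+1}=D_wS_w^kS_z^{*k}D_z^*$, and
\[
 \Sigma_{k+1}(\calN)=0\quad\Longleftrightarrow\quad
 \Delta_wS_w^kS_z^{*k}\Delta_z=0.
\]
For $k\geq n$ one has $S_w^kS_z^{*k}=\calL^kY_0$.  The map $\calL$ is invertible
on $\mathcal C$, and $\dim\mathcal C\leq n^2$.  By the Cayley--Hamilton theorem,
any $n^2$ consecutive terms of $(\calL^kY_0)$ span $\mathcal C$.  This proves
both equivalences.  It also shows that \eqref{eq:cyclic-test} implies
$\Sigma_{k+1}(\calN)=0$ for all $k\geq n$.
\end{proof}

\begin{theorem}[The non-resonant case]\label{thm:nonresonant}
If $Z$ lies on one coordinate axis, then $\calP_{\calN}$ is a polynomial.  If
$\calP_{\calN}$ is a polynomial and $Z$ does not lie on one coordinate axis,
then $Z$ is resonant.
\end{theorem}

\begin{proof}
If $Z$ lies on an axis, then $\Pi_z=0$ or $\Pi_w=0$, so $\mathcal C=\{0\}$.
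Now assume \eqref{eq:cyclic-test}, with $\Pi_z\neq0$ and $\Pi_w\neq0$.  By
symmetry, it is enough to examine the spectrum of $S_z$.

We first show that this spectrum contains $0$.  Suppose that $S_z$ is
invertible.  Then
\[
 (S_z^*)^{-1}\Delta_z=(I-S_zS_z^*)(S_z^*)^{-1}.
\]
Since $I-S_zS_z^*=P_{\calQ}(I-M_zM_z^*)|_{\calQ}$, the range of this operator is
$P_{\calQ}(\ker M_z^*)$.  This space is invariant under $S_w$ and contains
$P_{\calQ}1$.  Hence $S_w$ maps $\mathcal Y=\Pi_wP_{\calQ}(\ker M_z^*)$ onto
itself.  Taking $Y=\calL^{-1}Y_0$ in \eqref{eq:cyclic-test} gives
$\Delta_w\mathcal Y=0$.  By \eqref{eq:injective}, $\mathcal Y$ contains no
eigenvector of $S_w$, so $\mathcal Y=\{0\}$.  Thus $\Pi_wP_{\calQ}1=0$.  The
vector $P_{\calQ}1$ is cyclic for the pair $(S_z,S_w)$, so $\Pi_w=0$.  This is a
contradiction.

Suppose next that no two distinct non-zero eigenvalues of $S_z$ have a root of
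unity as their quotient.  Consider the multiplicative group generated by the
non-zero eigenvalues of $S_z^*$ and $S_w$.  Modulo torsion it is free abelian,
so it has a translation-invariant total order.  Choose non-zero eigenvalues $a$
of $S_z$ and $b$ of $S_w$ for which the classes of $\bar a$ and $b$ are largest.
If $\bar a'b'=\bar ab$ for another pair of eigenvalues, then $a'/a$ is a root of
unity.  Hence $a'=a$ and $b'=b$.

Let $\Pi_{z,a}$ and $\Pi_{w,b}$ be the Riesz projections for these two
eigenvalues.  By the uniqueness just proved, $\Pi_{w,b}\Pi_{z,a}^*$ is the
component of $Y_0$ in the generalized eigenspace of $\calL$ for $\bar ab$.  It
therefore belongs to $\mathcal C$.  Choose $\mu,\nu\geq0$ maximal such that
\[
 T_z=(S_z-a)^\mu\Pi_{z,a}\neq0,\qquad T_w=(S_w-b)^\nu\Pi_{w,b}\neq0.
\]
We have
\[
 (\calL-\bar ab)Y=\bar a(S_w-b)Y+bY(S_z-a)^*+(S_w-b)Y(S_z-a)^*.
\]
On expanding the $(\mu+\nu)$th power, only one term survives:
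\[
 (\calL-\bar ab)^{\mu+\nu}\bigl(\Pi_{w,b}\Pi_{z,a}^*\bigr)
 =\binom{\mu+\nu}{\nu}\bar a^\nu b^\mu\,T_wT_z^*.
\]
So $\Delta_wT_wT_z^*\Delta_z=0$.  The ranges of $T_z$ and $T_w$ lie in
eigenspaces of $S_z$ and $S_w$.  Applying \eqref{eq:injective}, and then its
analogue for $z$ to the adjoint, gives $T_wT_z^*=0$.

Thus $\Ran T_z^*\perp\Ran T_w^*$.  Both spaces are non-zero and invariant under
$S_z^*$ and $S_w^*$, so each contains a reproducing kernel of $\HH$.  No two
such kernels are orthogonal.  This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $p$ is not one-sided, then $B_k([\calI])$ has infinite rank for every
$k\geq1$, by Theorem~\ref{thm:rigidity}.  This gives (i).  If $p$ is one-sided,
then $[\calI]=\theta[\calJ]$ with $\theta$ inner, so the two submodules have the
same invariants.  Proposition~\ref{prop:finite} and
Theorem~\ref{thm:nonresonant}, applied to $\calN=[\calJ]$, give (ii) and (iii).
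For a principal ideal, $[\calJ]=\HH$, whose generating function is $1$.
\end{proof}

\section{Resonance and non-polynomial generators}\label{sec:examples}

In the first example, $H^2_z$ and $H^2_w$ denote the Hardy spaces in the
separate variables.

\begin{example}[A resonant zero set]\label{ex:resonant}
Let $u(z)$ and $v(w)$ be inner functions vanishing at the origin.  Then
\[
 \calN=uH^2_z\oplus vH^2_w\oplus zw\HH
\]
is a submodule, and
\[
 \Ez=\C u\oplus vH^2_w\oplus z\,(wH^2_w\ominus vH^2_w).
\]
For $k\geq2$, the operator $M_z^{*k}$ annihilates the last two summands.  The
symmetric statements hold for $\Ew$.  Since
$\langle w^k\phi,z^k\psi\rangle=\langle M_z^{*k}\phi,M_w^{*k}\psi\rangle$, we get
\[
 \Sigma_k(\calN)=|\widehat u(k)|^2|\widehat v(k)|^2\qquad(k\geq2).
\]
Now take
\[
 u=z\,\frac{4z^2-1}{4-z^2},\qquad v=w^j\,\frac{4w^2-1}{4-w^2},\qquad j=1,2.
\]
Then $\calN$ is generated by $zw$, $z(4z^2-1)$ and $w^j(4w^2-1)$.  For both
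values of $j$ its zero set is
\[
 \{(0,0),\ (\pm\tfrac12,0),\ (0,\pm\tfrac12)\}.
\]
If $j=1$, then $\Sigma_k>0$ for every odd $k\geq3$.  If $j=2$, then $u$ is odd
and $v$ is even, so $\Sigma_k=0$ for all $k\geq2$.  Hence no condition on $Z$
alone can replace \eqref{eq:matrix-test}.
\end{example}

The second example is a variant of the submodules with rank-one
cross-commutator constructed by Izuchi and Ohno \cite{IzuchiOhno}.

\begin{example}[A bounded generator]\label{ex:bounded}
Fix $0<r<1$, and put $h=1-rz^2\bar w$ and $W=|h|^{-2}$ on $\T^2$.  Every positive
continuous function on $\T^2$ agrees almost everywhere with the modulus of a
function in $H^\infty(\D^2)$ \cite[Theorem~3.5.3]{Rudin}.  Choose
$f\in H^\infty(\D^2)$ with $|f|^2=W$.  Division by $f$ identifies $[f]$ with
$\HH$, equipped with the inner product of $L^2(W\dd m)$.

The Fourier support of $W$ is exactly $\{(2j,-j):j\in\mathbb Z\}$.  Moreover,
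$Wh=1/\bar h$ contains no positive power of $z$, and $W\bar h=1/h$ contains no
positive power of $w$.  Therefore, in this model,
\[
 1,\ w^jh\ \ (j\geq1)\quad\text{lie in }\Ez,
 \qquad
 1,\ z,\ z^i\bar h\ \ (i\geq2)\quad\text{lie in }\Ew.
\]
The first list agrees with the powers of $w$ modulo $z\HH$, and the second with
the powers of $z$ modulo $w\HH$.  So the lists span dense subspaces of $\Ez$ and
$\Ew$.

Let $k\geq1$.  The same support properties show that
$\langle w^k\phi,z^k\psi\rangle=0$ whenever $\phi=w^jh$ or $\psi=z^i\bar h$.
The two remaining pairings are $\widehat W(k,-k)$ and $\widehat W(k+1,-k)$.  The
first is zero, and the second is non-zero only for $k=1$.  Thus $\calP_{[f]}$ is
a polynomial of degree exactly one.  By Theorem~\ref{thm:main}, this cannot
happen for a polynomial generator.
\end{example}

\section{Problems and further directions}\label{sec:problems}

The examples show that a classification beyond the algebraic case must account
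for conditions on Fourier supports.  In every case found here in which
$\calP_{\calM}$ is a polynomial, the core has finite rank.
Theorem~\ref{thm:decay} stops short of proving this in general.

\begin{problem}[Finite rank of the core]
If $\calP_{\calM}$ is a polynomial, must $C_{\calM}$ have finite rank?
\end{problem}

In Example~\ref{ex:resonant} every zero lies on one of the two axes.  We do not
know whether \eqref{eq:matrix-test} forces this.

\begin{problem}[Zeros off the axes]
If $\calN$ has finite codimension and $\calP_{\calN}$ is a polynomial, must the
zero set of $\calN$ be contained in $\{zw=0\}$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AKLY}
F.~Azari Key, Y.~Lu and R.~Yang,
\emph{On numerical invariants for homogeneous submodules in $H^2(\D^2)$},
New York J. Math. \textbf{23} (2017), 505--526.

\bibitem{BCL}
C.~A. Berger, L.~A. Coburn and A.~Lebow,
\emph{Representation and index theory for $C^*$-algebras generated by
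commuting isometries}, J. Funct. Anal. \textbf{27} (1978), 51--99.

\bibitem{Guo}
K.~Guo, \emph{Equivalence of Hardy submodules generated by polynomials},
J. Funct. Anal. \textbf{178} (2000), 343--371.

\bibitem{IzuchiOhno}
K.~Izuchi and S.~Ohno,
\emph{Selfadjoint commutators and invariant subspaces on the torus},
J. Operator Theory \textbf{31} (1994), 189--204.

\bibitem{LLY}
Y.~Liu, Y.~Lu and Y.~Yang,
\emph{Asymptotic rigidity and boundary structure of Yang's numerical
invariants for the bidisk submodules $[z^k-w^\ell]$}, arXiv:2609.36516.

\bibitem{LLZBlock}
Y.~Liu, Y.~Lu and C.~Zu,
\emph{Block repetition of numerical invariants for the submodules
$[z^k-w^k]$ in $H^2(\D^2)$}, arXiv:2608.13275.

\bibitem{LLZStrict}
Y.~Liu, Y.~Lu and C.~Zu,
\emph{Strict monotonicity of numerical invariants for the submodules
$[(z-w)^k]$ in $H^2(\D^2)$}, arXiv:2608.17780.

\bibitem{LuZu}
Y.~Lu and C.~Zu,
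\emph{Verblunsky coefficients, CMV matrices and numerical invariants of
homogeneous bidisc submodules}, arXiv:2608.18456.

\bibitem{LYZ}
S.~Luo, R.~Yang and C.~Zu,
\emph{Hilbert--Schmidt submodules of the Hardy space over the bidisk: an
approach via operator model theory}, arXiv:2612.24670.

\bibitem{NGN}
J.~H. Neuwirth, J.~Ginsberg and D.~J. Newman,
\emph{Approximation by $\{f(kx)\}$}, J. Funct. Anal. \textbf{5} (1970),
194--203.

\bibitem{NevaiTotik}
P.~Nevai and V.~Totik, \emph{Orthogonal polynomials and their zeros},
Acta Sci. Math. (Szeged) \textbf{53} (1989), 99--104.

\bibitem{Rudin}
W.~Rudin, \emph{Function Theory in Polydiscs}, Benjamin, New York, 1969.

\bibitem{Simon}
B.~Simon, \emph{Orthogonal Polynomials on the Unit Circle. Part 1: Classical
Theory}, Amer. Math. Soc. Colloq. Publ. 54, Providence, RI, 2005.

\bibitem{WienerMasani}
N.~Wiener and P.~Masani,
\emph{The prediction theory of multivariate stochastic processes, I},
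Acta Math. \textbf{98} (1957), 111--150.

\bibitem{Yang1999}
R.~Yang, \emph{The Berger--Shaw theorem in the Hardy module over the bidisk},
J. Operator Theory \textbf{42} (1999), 379--404.

\bibitem{Yang2001}
R.~Yang, \emph{Operator theory in the Hardy space over the bidisk (III)},
J. Funct. Anal. \textbf{186} (2001), 521--545.

\end{thebibliography}

\end{document}
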